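# Lee's matrix triangle problem below p = 2, and concave transfer for all unitarily invariant norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_p(m,n)$ be the best constant in $\|\sum_{j\le m}A_j\|_p\le c\,\|\sum_{j\le m}|A_j|\|_p$ for $n\times n$ matrices. We study the open range $1<p<2$. We determine $c_p(m,n)$ for all $n\le m$ and prove that it is strictly increasing in $n$. Thus the dimension-free inequality has no extremizer of any finite size. We reduce the dimension-free constant exactly to a problem about two positive matrices, and find its sharp asymptotics as $m\to\infty$. We also show that the Tang–Zhang formula, although false for every $1<p<2$, is correct to all orders at $p=2$. Finally, we prove that inserting a nonnegative concave function does not increase the best constant for any unitarily invariant norm.

## 1. Introduction

Write $|A|=(A^*A)^{1/2}$, let $s_1(A)\ge s_2(A)\ge\cdots$ be the singular values of $A$, and let $\|\cdot\|_p$ be the Schatten norm. Throughout, $m\ge2$. Put
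$$
c_p(m,n)=\max_{A_j\in M_n(\mathbb C)}\frac{\|A_1+\dots+A_m\|_p}{\big\||A_1|+\dots+|A_m|\big\|_p},\qquad c_p(m)=\sup_n c_p(m,n).
$$
Lee [Le] asked for $c_p(2)$, Tang and Zhang [TZ] for $c_p(m)$, and T. Zhang [Z] for $c_p(m,n)$. See the survey [BZ].

### Previous results

Lin and Zhang [LZ] found $c_2(2)$. Tang and Zhang [TZ] found $c_2(m)$ and proved
$$
c_p(m)\le m^{\frac12-\frac1{2p}}. \tag{1}
$$
They conjectured that $c_p(m)$ equals
$$
C_{p,m}=\frac{\sqrt{x(x+m-1)}}{(x^p+m-1)^{1/p}},\qquad\text{where } x>1,\quad x^p=2x+m-1. \tag{2}
$$
Qiu [Q] proved this for $p\ge2$. In that range $c_p(m,n)=C_{p,m}$ for every $n\ge m$.

For $1<p<2$ the conjecture is false [ZLR, Q]. As reported in [Li], Pang extended this failure to every $m$. Qiu also found a numerical $3\times3$ example at $p=6/5$ that beats his $2\times2$ rank-one family. He suggested that the constant may grow with the dimension and may not be attained. The best dimension-free upper bound I know of in this range is (1).

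Li [Li] proved that, for Schatten norms, the best constant is unchanged if a nonnegative concave function may be applied to all the moduli. His paper ends with the problem of determining $c_p(m,n)$ or $c_p(m)$ for $1<p<2$, and of studying the extremal cases.

### New results

In Theorems A, B and C we assume $1<p<2$ and put $r=p/(2-p)$.

**Theorem A (fixed dimension).**

1. If $n\le m$, then
$$
c_p(m,n)=L_p(n):=\max_{x\ge1}\frac{(x+n-1)^{1/2}\,(x^r+n-1)^{1/(2r)}}{(x^p+n-1)^{1/p}}.
$$
2. For every $n\ge1$ we have $c_p(m,n+1)>c_p(m,n)$.

In particular, $c_p(m)>L_p(m)>C_{p,m}$, and no family of matrices attains $c_p(m)$.

For a Hermitian matrix $\Delta$, let $\Delta_\pm\ge0$ be its positive and negative parts.

**Theorem B (reduction to two positive matrices).**
$$
c_p(m)=\sup\left\{\frac{\|G^{1/2}H^{1/2}\|_p}{\|G\|_p}\ :\ \operatorname{Tr}(H-G)_+^p\le(m-1)^{p-1}\operatorname{Tr}(H-G)_-^p\right\}.
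$$
Here $G\ne0$ and $H$ range over positive semidefinite matrices of all sizes.

**Theorem C (size of the dimension-free constant).**

1. For fixed $p$, as $m\to\infty$,
$$c_p(m)=\big(2^{-1/p}+o(1)\big)\,m^{\frac12-\frac1{2p}}.$$
2. For fixed $m$, as $p\uparrow2$,
$$(1+\sqrt m)^{-\frac{2+o(1)}{2-p}}\ \le\ c_p(m)-C_{p,m}\ \le\ (1+\sqrt m)^{-\frac{1+o(1)}{2-p}}.$$
3. For fixed $m$, as $p\downarrow1$, the quotient $(c_p(m)-1)/(p-1)^2$ stays between two positive constants.
4. $1.036<c_{3/2}(2)<1.043$.

For comparison, (1) is asymptotically too large by the factor $2^{1/p}$ in part 1 and is not sharp at $p=2$. It gives only $c_p(m)-1=O(p-1)$ in part 3, and $1.122\ldots$ in part 4.

**Theorem D (all unitarily invariant norms).** Let $N$ be a unitarily invariant norm on $M_n(\mathbb C)$, and let $f:[0,\infty)\to[0,\infty)$ be concave. For all $A_1,\dots,A_m\in M_n(\mathbb C)$,
$$
N\Big(f\big(\big|\textstyle\sum_jA_j\big|\big)\Big)\le\max_{U_1,\dots,U_m\ \text{unitary}}N\Big(\sum_jU_jf(|A_j|)\Big). \tag{3}
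$$
Consequently, if $N(\sum_j B_j)\le c\,N(\sum_j|B_j|)$ for all $m$-tuples in $M_n(\mathbb C)$, then
$$N\Big(f\big(\big|\textstyle\sum_jA_j\big|\big)\Big)\le c\,N\Big(\sum_jf(|A_j|)\Big).$$

The consequence follows from (3) by taking $B_j=U_jf(|A_j|)$. Its Schatten case is the main theorem of [Li]. For the trace norm, (3) is Rotfel'd's inequality.

**What remains open.** For $1<p<2$, I do not obtain a closed formula for $c_p(m)$, or for $c_p(m,n)$ when $n>m$. Theorem A shows that, unlike the case $p\ge2$, no example of fixed size can give the value of $c_p(m)$.

Standard facts on eigenvalues, singular values and unitarily invariant norms can be found in [Bh].

## 2. Gram matrices

In Sections 2–5 we assume $1<p<2$. For $G,H\ge0$ put
$$
\Phi(G,H)=\|G^{1/2}H^{1/2}\|_p^p=\operatorname{Tr}(G^{1/2}HG^{1/2})^{p/2}.
$$
This function is symmetric, nondecreasing in each variable, and additive over direct sums. By polar decomposition,
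$$
\Phi(X^*X,Z^*Z)=\|ZX^*\|_p^p. \tag{4}
$$

Call $(G,H)$ *admissible* if $G$ and $H$ are positive semidefinite and have the same diagonal blocks with respect to some orthogonal decomposition $\mathcal K=\mathcal K_1\oplus\dots\oplus\mathcal K_m$ of a finite-dimensional space. Zero summands are allowed.

**Lemma 1.** The number $c_p(m,n)^p$ is the maximum of $\Phi(G,H)/\operatorname{Tr}G^p$ over admissible pairs with $G\ne0$ and both ranks at most $n$.

*Proof.* Given $A_j=U_j|A_j|$ with $U_j$ unitary, form the block rows
$$X=\big[\,|A_1|^{1/2}\ \cdots\ |A_m|^{1/2}\big],\qquad Z=\big[\,U_1|A_1|^{1/2}\ \cdots\ U_m|A_m|^{1/2}\big].$$
Then $(X^*X,Z^*Z)$ is admissible and both ranks are at most $n$. Also $\sum A_j=ZX^*$ and $\sum|A_j|=XX^*$.

Conversely, factor an admissible pair as $G=X^*X$, $H=Z^*Z$ with $X,Z:\mathcal K\to\mathbb C^n$. The restrictions to $\mathcal K_j$ satisfy $X_j^*X_j=Z_j^*Z_j$. Hence $A_j=Z_jX_j^*$ has $|A_j|=X_jX_j^*$, and again $\sum A_j=ZX^*$ and $\sum|A_j|=XX^*$.

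In both directions the ratios agree by (4). The maximum exists by compactness in the variables $A_j$. ∎

## 3. Proof of Theorem A

### The case n ≤ m

We may assume $n\ge2$. Note that $1/p=1/2+1/(2r)$. An admissible pair has $\operatorname{Tr}H=\operatorname{Tr}G$, so Hölder's inequality gives
$$\|G^{1/2}H^{1/2}\|_p\le\|G\|_r^{1/2}\|G\|_1^{1/2}.$$
Therefore
$$
c_p(m,n)\le\max_{0\ne g\in[0,\infty)^n}\frac{\sqrt{\|g\|_1\|g\|_r}}{\|g\|_p}. \tag{5}
$$

Given $g$, let $G,H$ be the $n\times n$ circulant matrices with eigenvalues $g_i$ and $h_i=\|g\|_1g_i^r/\|g\|_r^r$. They have the same diagonal, so they are admissible when $n\le m$. Since $(1+r)p/2=r$, we get $\Phi(G,H)=(\|g\|_1\|g\|_r)^{p/2}$. Thus (5) is an equality. For $n=2$ these are the examples of [Q], where the analogue of (5) for $p\ge2$ also appears.

It remains to evaluate the maximum. Fix $g$ and put $S=\|g\|_1$. The function
$$\phi(t)=t^p+(n-1)\Big(\frac{S-t}{n-1}\Big)^p$$
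is strictly increasing on $[S/n,S]$. Choose $a$ in this interval with $\phi(a)=\|g\|_p^p$, and put $b=(S-a)/(n-1)$. Then $g^*=(a,b,\dots,b)$ has the same $1$-norm and $p$-norm as $g$. Jensen's inequality gives $\phi(\max g_i)\le\phi(a)$, so all $g_i\le a$.

If $a=b$ or $b=0$, the ratio in (5) equals $1$. Otherwise choose
$$\chi(t)=t^r-\alpha-\beta t-\gamma t^p$$
with a double zero at $b$ and a zero at $a$. By Descartes' rule of signs for real exponents, this choice is possible and $\chi$ has no further positive zeros, counted with multiplicity. Since $\chi$ is positive at infinity, $\chi\le0$ on $[0,a]$.

Hence $\sum\chi(g_i)\le0=\sum\chi(g_i^*)$, which says that $\|g\|_r\le\|g^*\|_r$. Rescaling $g^*$ to $(x,1,\dots,1)$ proves part 1.

### Strict growth with the dimension

Clearly $c_p(m,n+1)\ge c_p(m,n)$. Suppose that equality holds, and let $C$ be the $p$th power of the common value. Then $C\ge L_p(2)^p>1$, because $\|g\|_p^2<\|g\|_1\|g\|_r$ for $g=(2,1)$.

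By Lemma 1, there is an admissible pair $(G,H)$ of ranks at most $n$ with $\Phi(G,H)=C\operatorname{Tr}G^p>0$. Moreover,
$$
\Phi(G',H')\le C\operatorname{Tr}G'^p\quad\text{for all admissible pairs of ranks at most } n+1. \tag{6}
$$
Each perturbation below preserves $\Delta=H-G$, up to appending a zero row and column. It therefore preserves admissibility.

**Step 1: $\ker G\subseteq\ker H$.** Let $w\in\ker G$ be a unit vector, and add $\varepsilon ww^*$ to both matrices. This increases $\operatorname{Tr}G^p$ by $\varepsilon^p=o(\varepsilon)$. The new value of $\Phi$ is at least
$$\operatorname{Tr}\big(H^{1/2}GH^{1/2}+\varepsilon H^{1/2}ww^*H^{1/2}\big)^{p/2}.$$
No eigenvalue inside the trace decreases, and their sum increases by $\varepsilon\,w^*Hw$. The derivative of $t^{p/2}$ has a positive lower bound on bounded intervals. So $\Phi$ increases by at least a positive constant times $\varepsilon\,w^*Hw$. By (6), $Hw=0$.

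**Step 2: $H$ is invertible on $\mathcal R=\operatorname{ran}G$.** Suppose $w\in\mathcal R$ is a unit vector with $Hw=0$. Again add $\varepsilon ww^*$ to both matrices. For small $\varepsilon$, the matrix $G^{1/2}(H+\varepsilon ww^*)G^{1/2}$ has a new nonzero eigenvalue of size at least $\varepsilon\lambda_{\min}(G|_{\mathcal R})$. Its other eigenvalues do not decrease.

Thus $\Phi$ increases by at least a positive constant times $\varepsilon^{p/2}$, while $\operatorname{Tr}G^p$ increases by $O(\varepsilon)$. Since $p<2$, this contradicts (6).

From now on regard $G$ and $H$ as positive definite operators on $\mathcal R$, where $\dim\mathcal R\le n$.

**Step 3: first variation.** Put
$$W=G^{1/2}(G^{1/2}HG^{1/2})^{p/2-1}G^{1/2}=(GH)^{p/2-1}G>0.$$
The gradients of $\Phi=\operatorname{Tr}(GH)^{p/2}$ in $H$ and in $G$ are $\frac p2W$ and $\frac p2HWG^{-1}$, respectively. Apply (6) to $(G+\varepsilon S,H+\varepsilon S)$, with $S$ Hermitian on $\mathcal R$ and $\varepsilon$ of either sign. This gives $HWG^{-1}+W=2CG^{p-1}$, that is,
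$$
HW+WG=2CG^p. \tag{7}
$$

**Step 4: one new dimension.** Let $v\in\mathcal R$, $u=H^{-1}Gv$ and $t=\max(v^*Gv,u^*Hu)$. On $\mathcal R\oplus\mathbb C$ define
$$
G_\varepsilon=\begin{pmatrix}G&\varepsilon Gv\\ \varepsilon v^*G&\varepsilon^2t\end{pmatrix},\qquad
H_\varepsilon=\begin{pmatrix}H&\varepsilon Hu\\ \varepsilon u^*H&\varepsilon^2t\end{pmatrix}.
$$
With $V=[I\ \ \varepsilon v]$ and $U=[I\ \ \varepsilon u]$ we have $G_\varepsilon\ge V^*GV\ge0$ and $H_\varepsilon\ge U^*HU\ge0$. Also $H_\varepsilon-G_\varepsilon=\Delta\oplus0$, so (6) applies to this pair.

Put $\tau=(t-v^*Gv)^{1/2}$ and $z=(G^{1/2}v,\tau)$. The matrix
$$X=\begin{pmatrix}G^{1/2}&\varepsilon G^{1/2}v\\0&\varepsilon\tau\end{pmatrix}$$
satisfies $X^*X=G_\varepsilon$ and $XX^*=(G\oplus0)+\varepsilon^2zz^*$. Since $t^p$ is $C^1$ on $[0,\infty)$,
$$
\operatorname{Tr}G_\varepsilon^p=\operatorname{Tr}G^p+p\varepsilon^2\,v^*G^pv+o(\varepsilon^2).
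$$
By monotonicity, (4), and $Hu=Gv$,
$$
\begin{aligned}
\Phi(G_\varepsilon,H_\varepsilon)&\ge\|G^{1/2}VU^*H^{1/2}\|_p^p\\
&=\Phi\big(G,(I+\varepsilon^2vu^*)H(I+\varepsilon^2uv^*)\big)\\
&=\Phi(G,H)+\tfrac p2\varepsilon^2\,v^*(GW+WG)v+O(\varepsilon^4).
\end{aligned}
$$
Since $v$ was arbitrary, (6) gives $GW+WG\le2CG^p$.

By (7), the matrix $\Delta W=2CG^p-(GW+WG)$ is therefore positive semidefinite. But $\operatorname{Tr}[(\Delta W)W^{-1}]=\operatorname{Tr}\Delta=0$ and $W^{-1}>0$, so $\Delta W=0$. Hence $H=G$ and $C=1$, a contradiction. ∎

## 4. Proof of Theorem B

From now on put $k=m-1$. The next inequality is of the type proved for graphs by Elphick, Tang and Zhang [ETZ]. We give a short proof of the form we need.

**Lemma 2.** If a Hermitian $m\times m$ block matrix $\Delta$ has zero diagonal blocks, then
$$\operatorname{Tr}\Delta_+^p\le k^{p-1}\operatorname{Tr}\Delta_-^p.$$

*Proof.* Fix $t>0$. Let $Q$ be the spectral projection of $\Delta$ for $(kt,\infty)$, and let $d$ be its rank. Project $\operatorname{ran}Q$ into each of the $m$ blocks, and let $R$ be the projection onto the direct sum of these images.

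Then $R\ge Q$ and $\operatorname{rank}(R-Q)\le kd$. Since $R$ is block diagonal, $\operatorname{Tr}R\Delta=0$. Hence
$$\operatorname{Tr}Q\Delta=\operatorname{Tr}(R-Q)(-\Delta)\le kdt+\operatorname{Tr}(-\Delta-t)_+.$$
This says that $\operatorname{Tr}(\Delta-kt)_+\le\operatorname{Tr}(-\Delta-t)_+$. Now integrate against $p(p-1)t^{p-2}\,dt$ over $(0,\infty)$. ∎

Lemmas 1 and 2 prove the inequality "$\le$" in Theorem B.

For the converse, let $(G,H)$ satisfy the constraint. We construct admissible pairs whose ratio is asymptotically at least as large. Increasing $H$ never decreases the ratio.

**Rounding.** By appending the $1\times1$ pair $(\varepsilon,0)$, we may assume that the constraint is strict, at an arbitrarily small cost. Choose $\theta<1$ close to $1$ with $\theta^p$ rational. Increase $H$ by rounding the nonzero eigenvalues of $H-G$ upward. Round the positive ones to numbers $k\theta^{a_i}$ and the negative ones to numbers $-\theta^{b_j}$, with $a_i,b_j\in\mathbb Z$.

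If $\theta$ is close enough to $1$, the constraint persists. It now reads
$$k\alpha\le\beta,\qquad\text{where }\ \alpha=\sum_i\theta^{pa_i},\quad\beta=\sum_j\theta^{pb_j}.$$
Let $D$ be an integer bounding all $|a_i|$ and $|b_j|$.

**Summing over scales.** For a large integer $T$, choose $M>0$ such that $M\theta^{-pl}$ is an integer for $1\le l\le T$. Take the direct sum, over these $l$, of $M\theta^{-pl}$ copies of $(\theta^lG,\theta^lH)$. Both $\Phi$ and $\operatorname{Tr}G^p$ are multiplied by $MT$. In the new difference:

- the eigenvalue $k\theta^l$ has multiplicity at most $M\theta^{-pl}\alpha$, and it occurs only if $1-D\le l\le T+D$;
- the eigenvalue $-\theta^l$ has multiplicity $M\theta^{-pl}\beta$ if $1+D\le l\le T-D$.

**Matching eigenvalues.** For all but at most $4D$ values of $l$, each eigenvalue $k\theta^l$ can therefore be assigned its own $k$ eigenvalues $-\theta^l$. For the exceptional values of $l$, supply the missing eigenvalues by appending scalar pairs $(\theta^l,0)$. This adds at most $4DkM\alpha$ to $\operatorname{Tr}G^p$. Finally, increase $H$ so that the unassigned negative eigenvalues become zero.

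The difference is now a direct sum of a zero matrix and multiples of the $m\times m$ matrix $\operatorname{diag}(k,-1,\dots,-1)$. This last matrix is unitarily equivalent to the matrix with zeros on the diagonal and ones elsewhere. So the pair is admissible, and
$$c_p(m)^p\ge\frac{T\,\Phi(G,H)}{T\operatorname{Tr}G^p+4Dk\alpha}.$$
Let $T\to\infty$. ∎

## 5. Proof of Theorem C

### A scalar criterion for upper bounds

We use Heinävaara's theorem on tracial joint spectral measures [H], applied to the function $t_+^p$. It states that for Hermitian matrices $G,H$ there is a positive measure $\nu$ on $\mathbb R^2$ such that
$$
\operatorname{Tr}(aG+bH)_+^p=\int(ag+bh)_+^p\,d\nu(g,h)\qquad\text{for all } a,b\in\mathbb R. \tag{8}
$$
Suppose $G,H\ge0$. Taking $(a,b)=(-1,0)$ and $(0,-1)$ shows that $\nu$ is carried by $[0,\infty)^2$. Taking the right derivative in $a$ at $(a,b)=(0,1)$ gives, by dominated convergence,
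$$
\operatorname{Tr}GH^{p-1}=\int gh^{p-1}\,d\nu. \tag{9}
$$

**Proposition 3.** For $y>1$ put
$$\rho=\frac{k^{p-1}}{(y+1)(y-1)^{p-1}},\qquad \alpha=\frac{y^{2-p}}{y+1}.$$
Suppose that
$$
\rho(1-t)^p+p\alpha\,t^{p-1}+(2-p)\frac\alpha y\,t^p\le1\qquad(0\le t\le1). \tag{10}
$$
Then $c_p(m)^p\le\frac12(y+1)y^{p/2-1}$.

*Proof.* Let $(G,H)$ be admissible. Write $G^{1/2}H^{1/2}=G^{1/2}H^{(p-1)/2}\cdot H^{(2-p)/2}$. Hölder's inequality with exponents $2$ and $2r$ gives
$$\Phi(G,H)\le(\operatorname{Tr}GH^{p-1})^{p/2}(\operatorname{Tr}H^p)^{1-p/2}.$$
By the weighted arithmetic–geometric mean inequality,
$$
2y^{p/2}\Phi(G,H)\le py\operatorname{Tr}GH^{p-1}+(2-p)\operatorname{Tr}H^p. \tag{11}
$$

Put $\lambda=(y/(y-1))^{p-1}$. We claim that for all $g,h\ge0$,
$$
py\,gh^{p-1}+(2-p)h^p\le(y^p+y^{p-1})g^p+\lambda\big[(h-g)_+^p-k^{p-1}(g-h)_+^p\big]. \tag{12}
$$
For $h<g$ this is (10) with $t=h/g$. For $h\ge g$ it is the sum of
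$$py\,gh^{p-1}-(p-1)h^p\le y^pg^p\qquad\text{and}\qquad h^p\le y^{p-1}g^p+\lambda(h-g)^p.$$
The first is Young's inequality. The second is convexity of $t^p$ with weights $1/y$ and $1-1/y$.

Integrate (12) against $\nu$, using (8) and (9). By Lemma 2 the bracket has nonpositive integral. So the right side of (11) is at most $(y^p+y^{p-1})\operatorname{Tr}G^p$. Lemma 1 completes the proof. ∎

### Part 1: many summands

Fix $\eta>0$ and take $y=(1+\eta)k^{(p-1)/p}$. As $m\to\infty$ we have $\rho\to(1+\eta)^{-p}<1$ and $\alpha\to0$. So (10) holds for large $m$, and
$$c_p(m)^p\le\big(\tfrac12+o(1)\big)(1+\eta)^{p/2}k^{(p-1)/2}.$$
Since $\eta$ is arbitrary, this is the required upper bound. Taking $x=k^{1/p}$ in $L_p(m)$ gives $c_p(m)\ge2^{-1/p}k^{\frac12-\frac1{2p}}$.

### Part 2: p near 2

Let $x$ be as in (2) and put $y_0=1+k/x$. The equation $x^p=2x+k$ gives
$$\rho(y_0)=1,\qquad \tfrac12(y_0+1)y_0^{p/2-1}=C_{p,m}^p.$$
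As $p\to2$, we have $x\to1+\sqrt m$ and $y_0\to\sqrt m$.

By Theorem A, $c_p(m)\ge C_{p,m}(1+kx^{-r})^{1/(2r)}$. Since $r=p/(2-p)$, this gives the lower bound.

For the upper bound, fix $\sigma$ with $(1+\sqrt m)^{-1}<\sigma<1$, and put $\eta=\sigma^{1/(2-p)}$. For $p$ near $2$, choose $y>y_0$ with $\rho(y)=1-2\eta$. Since $\partial\rho/\partial y\ne0$ at $(p,y)=(2,\sqrt m)$, we have $y-y_0=O(\eta)$. Also
$$B:=p\alpha+(2-p)\frac{\alpha}{y}\ \longrightarrow\ \frac2{1+\sqrt m}<\min(1,2\sigma).$$
To verify (10) it suffices to prove $\rho(1-t)^p+Bt^{p-1}\le1$ for $p$ near $2$.

- For $0\le t\le\eta$ we have $Bt^{p-1}\le B\eta/\sigma\le2\eta=1-\rho$.
- For $\eta\le t\le1$, use $\rho\le1$ and $(1-t)^p\le(1-t)(1-(p-1)t)$. It is then enough that $Bt^{p-2}\le p-(p-1)t$. The left side is convex and the right side is affine, so only the endpoints need checking. There the inequality reads $B/\sigma\le p-(p-1)\eta$ and $B\le1$. Both hold for $p$ near $2$.

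Proposition 3 gives $c_p(m)\le C_{p,m}+O(\sigma^{1/(2-p)})$. Let $\sigma\downarrow(1+\sqrt m)^{-1}$.

### Part 3: p near 1

Put $\delta=1-1/p$, so that $1/r=1-2\delta$. For a nonzero function $X\ge0$ on a finite probability space, let
$$\varphi(s)=\log\mathbb EX^s,\qquad\psi(t)=\log\|X\|_{1/(1-t)}.$$
Then $\psi''(t)=s^3\varphi''(s)$, where $s=1/(1-t)$. Hence
$$
\log\frac{\|X\|_1\|X\|_r}{\|X\|_p^2}=\psi(0)-2\psi(\delta)+\psi(2\delta)=\delta^2s^3\varphi''(s) \tag{13}
$$
for some $s\in[1,r]$.

If $X$ takes the values $1$ and $2$ with equal probability, then $\varphi''(1)>0$. The equality case of (5) with $n=2$ therefore gives the lower bound.

For the upper bound, let $(G,H)$ be admissible with common block diagonal part $D$. Then $G,H\le mD$. Restrict to the support of $D$, and normalize so that $\operatorname{Tr}D^p=1$. Then $\operatorname{Tr}GD^{p-1}=\operatorname{Tr}HD^{p-1}=1$.

Apply Hölder's inequality, followed by the Araki–Lieb–Thirring inequality [A], which states that $\operatorname{Tr}(B^{1/2}AB^{1/2})^r\le\operatorname{Tr}A^rB^r$ for $A,B\ge0$ and $r\ge1$. Since $r(1-p)=p-r$, we get
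$$
\|G^{1/2}H^{1/2}\|_p^2\le\big\|D^{(1-p)/2}GD^{(1-p)/2}\big\|_r\le(\operatorname{Tr}G^rD^{p-r})^{1/r}.
$$

We now use the Nussbaum–Szkoła construction from quantum hypothesis testing. Let $(g_i,u_i)$ and $(d_j,v_j)$ be orthonormal eigensystems of $G$ and $D$. Let $X$ take the value $g_i/d_j$ with probability $d_j^p|u_i^*v_j|^2$. Then $\mathbb EX^s=\operatorname{Tr}G^sD^{p-s}$ for $s>0$. In particular $\mathbb EX=1$, and
$$\frac{\|G^{1/2}H^{1/2}\|_p^2}{\|G\|_p^2}\le\frac{\|X\|_1\|X\|_r}{\|X\|_p^2}.$$

Operator monotonicity gives $G^{2-p}\le m^{2-p}D^{2-p}$, that is, $\|D^{(p-2)/2}G^{(2-p)/2}\|_\infty^2\le m^{2-p}$. Hence
$$\mathbb EX^2=\|D^{(p-2)/2}G\|_2^2\le m^{2-p}\operatorname{Tr}G^p\le m^2.$$
For $1\le s\le3/2$ we have $\mathbb EX^s\ge1$, and so
$$\varphi''(s)\le\mathbb E[X^s\log^2X]\le K(1+m^2)$$
with an absolute constant $K$. Once $r\le3/2$, (13) gives $\log c_p(m)=O_m(\delta^2)$.

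### Part 4: p = 3/2 and m = 2

Taking $x=4.5$ gives $L_{3/2}(2)>1.036$. A lower bound of this size already appears in [Q].

For the upper bound take $y=1.254$. Multiply (10) by $(y+1)\sqrt y$, which exceeds $2.524$. Put $t=u^2$, and use $(1-t)^{3/2}\le(1-t)(1-t/2)$ and $\sqrt{y/(y-1)}<2.222$. It then suffices to show
$$P(u):=2.222+1.881u-3.333u^2+0.5u^3+1.111u^4\le2.524\qquad(0\le u\le1).$$

For $u\le0.4$ we have $P(u)\le2.222+1.881u-2.955u^2<2.522$. On $[0.4,1]$ the derivative $P'$ is convex and $P'(0.4)<0$. So the maximum of $P$ there is at an endpoint, and $P(1)=2.381$.

Proposition 3 now gives $c_{3/2}(2)^{3/2}<1.0651<1.043^{3/2}$. ∎

## 6. Proof of Theorem D

As in [Li], we decompose $f$ into the caps $h_\tau(t)=\min(t,\tau)$. We then find a single linear functional that controls all caps simultaneously. The use of the identity $h_\tau(t)=t-(t-\tau)_+$ for this purpose goes back to Bourin and Uchiyama [BU], who treated positive summands. Sums of the form $\sum\|P_jY\|_1$ also appear in [Q].

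Fix $y_1\ge\dots\ge y_n\ge0$, and put $y_i=0$ for $i>n$. For a tuple $P=(P_1,\dots,P_m)$ of positive semidefinite matrices, define
$$\Lambda(P)=\max_Y\sum_j\|P_jY\|_1,$$
where $Y\ge0$ ranges over the matrices with eigenvalues $y_1,\dots,y_n$. The function $\Lambda$ is convex. We use two elementary facts.

**(a)** Suppose all $P_j$ are supported in a subspace $\mathcal V$ of dimension $d$. Then the maximum is attained at some $Y=Y_1\oplus Y_2$ on $\mathcal V\oplus\mathcal V^\perp$, where $Y_1$ has eigenvalues $y_1,\dots,y_d$. The block $Y_2$ may be any positive matrix with the remaining eigenvalues.

Indeed, $\|P_jY\|_1=\operatorname{Tr}(P_jY^2P_j)^{1/2}$ is a nondecreasing function of the compression of $Y^2$ to $\mathcal V$. By interlacing, that compression is at most $Y_1^2$ for some $Y_1$ as described.

**(b)** For any projections $E,R$ and any matrix $X$,
$$\|X\|_1\ge\|EXR\|_1+\|E^\perp XR^\perp\|_1.$$
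Indeed, $EXR+E^\perp XR^\perp$ is the average of $X$ and $(2E-I)X(2R-I)$.

**Lemma 4.** Let $Q_j\ge0$, and let $E_j$ be projections with $Q_jE_j=Q_j$. Put $K=\sum_j\operatorname{rank}E_j$. Then for $\tau\ge0$,
$$\Lambda(Q+\tau E)\ge\Lambda(Q)+\tau(y_1+\dots+y_K).$$

*Proof.* We use induction on $K$. The case $K=0$ is trivial.

Let $\mu\ge0$ be the smallest eigenvalue of any of the restrictions $Q_j|_{\operatorname{ran}E_j}$. By convexity, replacing $Q$ by $Q-\mu E$ does not increase $\Lambda(Q+\tau E)-\Lambda(Q)$. After relabelling, we may therefore assume that $Q_1x=0$ for some unit vector $x\in\operatorname{ran}E_1$.

Let $E'$ be the tuple $E$ with $E_1$ replaced by $E_1-xx^*$, and put $P'=Q+\tau E'$. By induction,
$$\Lambda(P')\ge\Lambda(Q)+\tau(y_1+\dots+y_{K-1}).$$
Choose a subspace $\mathcal V$ of dimension $d=\min(K,n)$ containing every $\operatorname{ran}E_j$. Take a maximizer $Y$ for $P'$ as in (a), and let $R$ be the projection onto $Y(\operatorname{ran}E_1')$. Fact (b), with the projections $E_1'$ and $R$, gives
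$$\|(P_1'+\tau xx^*)Y\|_1\ge\|P_1'Y\|_1+\tau\|R^\perp Yx\|.$$

For $z\in\operatorname{ran}E_1'$, the vector $x-z$ lies in $\mathcal V$ and has norm at least $1$. So
$$\|R^\perp Yx\|=\min_{z\in\operatorname{ran}E_1'}\|Y(x-z)\|\ge y_d\ge y_K.$$
Hence $\Lambda(Q+\tau E)\ge\Lambda(P')+\tau y_K$. ∎

**Lemma 5.** Let $A=\sum_jA_j$, $P_j=|A_j|$ and $\tau>0$. Put $Q_j=(P_j-\tau)_+$. Then
$$\Lambda(P)-\Lambda(Q)\ge\sum_iy_i\,h_\tau(s_i(A)).$$

*Proof.* Let $E_j$ be the spectral projection of $P_j$ for $(\tau,\infty)$, so that $E_jP_j=Q_j+\tau E_j$. Define $K$, $d$ and $\mathcal V$ as in Lemma 4, and let $\Pi$ be the projection onto $\mathcal V$.

Take a maximizer $Y=Y_1\oplus Y_2$ for $Q+\tau E$ as in (a). Align the eigenvectors of $Y_2$ with those of $|A\Pi^\perp|$, in decreasing order. Since $s_i(A\Pi^\perp)\ge s_{i+d}(A)$, this gives
$$\|AY\Pi^\perp\|_1\ge\sum_{i>d}y_is_i(A).$$

We have $E_jP_jY\Pi^\perp=0$. Fact (b), with the projections $E_j$ and $\Pi$, therefore gives
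$$\|P_jY\|_1\ge\|E_jP_jY\|_1+\|P_jY\Pi^\perp\|_1=\|E_jP_jY\|_1+\|A_jY\Pi^\perp\|_1.$$
Sum over $j$, and use the triangle inequality and Lemma 4:
$$\Lambda(P)\ge\Lambda(Q+\tau E)+\|AY\Pi^\perp\|_1\ge\Lambda(Q)+\tau\sum_{i\le d}y_i+\sum_{i>d}y_is_i(A).$$
The claim follows because $h_\tau(s)\le\tau$ and $h_\tau(s)\le s$. ∎

**Proof of (3).** A nonnegative concave function on $[0,\infty)$ is nondecreasing. By replacing $f$ with a chord near $0$, we may assume that $f$ is continuous, without changing its values on the relevant spectra. Both sides of (3) are then continuous in $(A_j)$. So we may assume that all $A_j$ and $A=\sum A_j$ are invertible.

Let $t_1<\dots<t_M$ list the eigenvalues of $|A|$ and of the matrices $P_j=|A_j|$. Consider the piecewise linear function through $(0,0)$ and the points $(t_i,f(t_i))$, extended as a constant after $t_M$. It is concave and nondecreasing, so it is a nonnegative combination of caps. We may replace $f$ by this function.

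Let $N^*$ be the dual norm. Choose $y_1\ge\dots\ge y_n\ge0$ such that
$$N^*(\operatorname{diag}y)=1,\qquad\sum_iy_if(s_i(A))=N(f(|A|)).$$
Choose a maximizer $Y$ for $\Lambda(P)$, and unitaries $U_j$ with $\operatorname{Tr}U_jP_jY=\|P_jY\|_1$. For real functions $\phi$, define the linear functional
$$\ell(\phi)=\operatorname{Re}\sum_j\operatorname{Tr}U_j\phi(P_j)Y.$$

For any $\tau>0$, let $Q$ be as in Lemma 5. Then
$$\ell(h_\tau)=\Lambda(P)-\operatorname{Re}\sum_j\operatorname{Tr}U_jQ_jY\ge\Lambda(P)-\Lambda(Q)\ge\sum_iy_ih_\tau(s_i(A)).$$
The functional $\ell$ does not depend on $\tau$. Taking nonnegative combinations therefore gives
$$N(f(|A|))=\sum_iy_if(s_i(A))\le\ell(f)\le N\Big(\sum_jU_jf(P_j)\Big)N^*(Y).$$
Since $N^*(Y)=1$, this proves (3). ∎
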